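\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amscd,amsthm}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}

\newcommand{\ssec}{\subsection}
\newcommand{\sssec}{\subsubsection}
\newcommand{\on}{\operatorname}
\newcommand{\ol}{\overline}
\newcommand{\Bun}{\on{Bun}}
\newcommand{\Gr}{\on{Gr}}
\newcommand{\IC}{\on{IC}}
\newcommand{\Eis}{\on{Eis}}
\newcommand{\CT}{\on{CT}}
\newcommand{\Rep}{\on{Rep}}
\newcommand{\Sh}{\on{Sh}}
\newcommand{\Spec}{\on{Spec}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\Hk}{{\mathcal H}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\sH}{{\mathsf H}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\rhoch}{\check\rho}
\newcommand{\sh}[1]{[\![#1]\!]}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Geometric Eisenstein series and the convolution of kernels}
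\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section*{Introduction}

\ssec{Motivation}

\sssec{}
Let $X$ be a curve over a finite field, $G$ a reductive group, and $P$ a
parabolic subgroup with Levi quotient $M$. Eisenstein series are formed by
pulling back and pushing forward along $\Bun_M\leftarrow\Bun_P\to\Bun_G$.
They can be formed in stages: if $Q$ is a parabolic of $M$ with Levi quotient
$L$, and $R$ is its preimage in $P$, then
$\Bun_R=\Bun_P\times_{\Bun_M}\Bun_Q$.

Braverman and Gaitsgory \cite{BG} replace $\Bun_P$ by Drinfeld's
compactification $Y_P=\widetilde{\Bun}_P$ and use its intersection cohomology
sheaf as a kernel. They show that the resulting functor $\Eis^G_M$ commutes
with Hecke functors. Transitivity is no longer formal, because
$Y_P\times_{\Bun_M}Y_Q$ is not $Y_R$. The theorem that it nevertheless holds,
compatibly with the Hecke functors, is singled out in \cite{BG} as the main
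technical result.

The purpose of this paper is to give a short proof of that theorem, together
with the commutation with Hecke functors which its statement presupposes.

\ssec{Survey of the results and of the proof}

\sssec{}
We construct isomorphisms
$$\Eis^G_M\circ\Eis^M_L\simeq\Eis^G_L,\qquad
H_G^V\circ\Eis^G_M\simeq\Eis^G_M\circ H_M^V,$$
and show that they are compatible with each other and with tensor products of
the representations $V$ (Theorem \ref{main}). This contains Theorems 2.1.5,
2.3.7 and 2.3.10 of \cite{BG}. The functional equation is deduced there from
transitivity by a computation in rank one; we do not revisit that deduction.

\sssec{}
The proof has two steps.

The first is an observation in deformation theory. Up to smooth factors, the
singularity of $Y_P$ at a point is determined by finitely many formal arcs, and
these arcs do not see the deformations of the $M$-bundle. Hence $Y_P$ is
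locally a product over $\Bun_M$, and it is equisingular along its strata.

The second step rests on the fact that the Hecke stack is itself a Drinfeld
compactification, with $P=G$ and with poles allowed. Thus the kernels of
$\Eis\circ\Eis$, of $H\circ\Eis$ and of $\Eis\circ H$ are instances of one
convolution product. We attach to a kernel its \emph{symbol}, which is a sheaf
coming from the Satake category of $M$. A single dimension estimate shows that
symbols multiply, and that they determine the kernels in question. Both
isomorphisms and both compatibilities are then read off from symbols.

\sssec{}
Let us compare this with earlier work. In \cite{BG}, acyclicity over $\Bun_M$
(Theorem 5.1.5) and smoothness along strata (Theorem 6.2.10) are proved
separately, by moving points around with chains of Hecke correspondences. The
arguments use Deligne's generic acyclicity theorem and the uniformization
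theorem of Drinfeld and Simpson. The three convolutions above are then analyzed
one at a time (Theorems 4.1.3, 4.1.5 and 7.1.6), each with its own
stratifications. For $P=B$, an analogue of the Hecke property was obtained
independently by Finkelberg and Mirkovi\'c \cite{FM}. A twisted version of the
theory is in \cite{Ly}.

Later work studies the singularities of $Y_P$ through Zastava spaces
\cite{BFGM,HHS,FK}. Another approach constructs the Hecke property on a
semi-infinite intersection cohomology sheaf and then proves a comparison
theorem with $\IC_{Y_P}$ \cite{Ga,DL,FH}. We need neither of these theories,
nor a computation of the stalks of $\IC_{Y_P}$.

Several ideas below are borrowed. The plan of identifying a self-dual complex by
bounding its restrictions to strata, with the bounds coming from semi-infinite
orbits, is that of \cite{BG}. The reduction of singularities to formal arcs
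goes back to Grinberg--Kazhdan \cite{GK} and Drinfeld \cite{Dr}. Our Theorem
\ref{local} adapts an argument of Bouthier, Ng\^o and Sakellaridis for
reductive monoids \cite[Propositions 1.2 and 2.1]{BNS}, and makes it relative
over $\Bun_M$. The combinatorial part of Lemma \ref{roots} is in
\cite[\S 3.1]{Wa}. What is new here is the use of the relative deformation
argument to obtain both facts about singularities at once, and the uniform
treatment of all the convolutions by symbols.

\ssec{Contents}

Section 1 introduces the stacks and their strata. Section 2 states the main
theorem and reduces it to a statement about kernels. Sections 3 and 4 carry out
the two steps described above, and Section 5 concludes the proof.

\ssec{Conventions}

\sssec{Groups}
The curve $X$ is smooth, projective and geometrically connected over
${\mathbb F}_q$. The group $G$ is split, and $[G,G]$ is simply connected. The
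letters $P,M,Q,L,R$ keep their meaning from above; parabolics are standard and
need not be proper. We write $U(P)$ for the unipotent radical, $2\rhoch_M$ for
the sum of the positive roots of $M$, and $\pi_1(M)$ for the coweight lattice
modulo the coroots of $M$. Degrees of $M$-bundles, and of modifications, lie in
$\pi_1(M)$.

Unless stated otherwise, points are taken over $k=\ol{\mathbb F}_q$. If two
bundles $\F,\F'$ are identified near $z\in X$ away from $z$, a trivialization
of $\F$ on the formal disc turns $\F'$ into a point $g$ of the affine
Grassmannian. We normalize $g$ so that, in every representation, the lattice of
$\F'$ is $g$ times the lattice of $\F$. If $g$ lies in the orbit $\Gr^\nu$ of
$t^\nu$, we say that $\F'$ has \emph{position} $\nu$ with respect to $\F$.

\sssec{Sheaves}
We write $\Sh$ for the derived category of constructible
$\ol{\mathbb Q}_\ell$-adic Weil sheaves, and $\sh m$ for $[m](\frac m2)$. As is
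customary in the Satake equivalence, $\sh m$ carries the auxiliary parity $m$,
so that it passes through tensor products without signs. Direct images are
formed one degree at a time and then summed.

Let $I$ be a finite set. On a stack over $X^I$ we call $K$ \emph{perverse} if
$K\sh{|I|}$ is perverse in the usual sense, and we normalize duality and
intersection cohomology sheaves accordingly. The symbols ${}^ph^0$ and
${}^p\tau^{<0}$ refer to this t-structure. For an integer-valued function $f$
on points, the notation
$$K\leq f$$
means that the stalk of $K$ at each point $y$ lies in ordinary cohomological
degrees $\leq f(y)$.

We use the decomposition theorem in the following form \cite{BBD,Su}. For
stacks with affine stabilizers, the direct image of an intersection cohomology
sheaf under a proper representable map is, over $k$, a direct sum of shifts of
simple perverse sheaves.

\sssec{The Satake equivalence}\label{satake}
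Let $\Gr_M^I\to X^I$ be the Beilinson--Drinfeld Grassmannian. The Hecke
functors are defined through the geometric Satake equivalence, and we use its
following standard properties; see \cite{MV}, \cite[\S 5.3]{BD},
\cite[\S 15]{BR}, and \cite{Zh} for finite base fields.

\smallskip

(S1) To $V\in\Rep(\check M^I)$ there corresponds a perverse sheaf $S_V$ on
$\Gr^I_M$, equivariant under the arc group. It is perverse on every fiber over
$X^I$, and is a direct sum of intersection cohomology sheaves of subvarieties
dominating $X^I$. Convolution gives
$S_{V_1}\star S_{V_2}\simeq S_{V_1\boxtimes V_2}$, and the restriction of
$S_{V_1\boxtimes V_2}$ to the diagonal of $X^2$ is $S_{V_1\otimes V_2}$.
Convolution of equivariant complexes on $\Gr_M$ is t-exact.

\smallskip

(S2) Consider $\Gr_M\xleftarrow{a}\Gr_Q\xrightarrow{b}\Gr_L$. On the component
of degree $\theta\in\pi_1(L)$ put
$$\CT_Q=b_!\,a^*\sh{\la\theta,2\rhoch_M-2\rhoch_L\ra},$$
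and similarly over $X^I$. This functor is t-exact on equivariant complexes on
$\Gr_M$, and there are isomorphisms $\CT_Q(S_V)\simeq S_{V|\check L}$. They are
compatible with restriction to diagonals, with the K\"unneth formula away from
the diagonals, and with the base change isomorphism
$\CT_Q\circ\CT_P\simeq\CT_R$.

\smallskip

From now on we omit restriction of representations from the notation.

\section{Drinfeld's compactifications with poles}

\ssec{The stacks}

\sssec{}\label{stacks}
Let $\ol{G/U(P)}$ be the spectrum of the ring of functions on $G/U(P)$. It is
an affine variety containing $G/U(P)$ as an open subset \cite{Gr}, and
$G\times M$ acts on it.

Let $Y_P^I$ classify the following data: points $x_i\in X$ for $i\in I$, called
\emph{legs}; bundles $\F_G$ and $\F_M$; and a section $\kappa$, over the
complement of the legs, of the associated bundle with fiber $\ol{G/U(P)}$. We
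require $\kappa$ to take values in $G/U(P)$ at the generic point of each
geometric fiber of the curve. Where it does take values in $G/U(P)$, it amounts
to a reduction of $\F_G$ to $P$ whose induced $M$-bundle is identified with
$\F_M$.

For $I=\emptyset$ we obtain $Y_P=\widetilde{\Bun}_P$, which contains $\Bun_P$
as an open substack. Its intersection cohomology sheaf is denoted by $\IC_P$.
For $P=G$ we obtain the Hecke stack $\Hk^I_G$, which classifies pairs of
bundles identified away from the legs. The notation $\Hk^I_H$ will be used for
any group $H$.

Bounding the order of the poles of $\kappa$ defines closed substacks of
$Y_P^I$. They are algebraic and locally of finite type. Once the degree of
$\F_M$ is fixed, they are representable and proper over $\Bun_G\times X^I$, as
one sees by embedding them in Quot schemes \cite[\S\S 1.3, 4.1]{BG}. This is
part of the construction of the Eisenstein functor, and it is all that we take
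from \cite{BG}. Every complex on $Y^I_P$ will be supported on such a substack.

\ssec{Types and strata}

\sssec{}
Let $y$ be a geometric point of $Y_P^I$. Since $G/P$ is projective, the generic
reduction given by $\kappa$ extends to a $P$-bundle $\F_P$ on $X$, the
\emph{saturation} of $y$. The position $\nu_z$ of $\F_M$ with respect to
$\F_P/U(P)$ at $z\in X$ is called the \emph{type} of $y$ at $z$. In suitable
trivializations of $\F_G$ and $\F_M$ on the formal disc, $\kappa$ is the loop
$t^{\nu_z}$.

A point $z$ which is not a leg is called \emph{degenerate} if $\nu_z\neq0$, or
equivalently if $\kappa(z)\notin G/U(P)$. Let $n(y)$ be the number of
degenerate points, and put
$$d(y)=\dim_{\F_P}\Bun_P+\sum_z\la\nu_z,2\rhoch_M\ra,\qquad
e(y)=\begin{cases}0&\text{if }n(y)=0,\\ n(y)+1&\text{otherwise.}\end{cases}$$

\begin{lem}\label{roots}
The type at a degenerate point is a sum of coroots of $U(P)$. In particular, a
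nonempty sum of such types is nonzero in $\pi_1(M)$.
\end{lem}

\begin{proof}
Let $\nu$ be the $M$-antidominant conjugate of the type under the Weyl group of
$M$. The coroots of $U(P)$ are permuted by this group, so it suffices to treat
$\nu$. Highest weight vectors of $G$-modules are fixed by $U(P)$. Hence the
regularity of $t^\nu$ forces $\nu$ to pair nonnegatively with all dominant
weights. As $[G,G]$ is simply connected, $\nu$ is a sum of simple coroots.

Write $\nu=\nu'+\nu''$, where $\nu'$ is a sum of coroots of $U(P)$ and $\nu''$
is a sum of as few simple coroots of $M$ as possible. Suppose $\nu''\neq0$. By
positivity of an invariant form, some $\alpha_i$ occurring in $\nu''$ has
$\la\nu'',\check\alpha_i\ra>0$. Then $\la\nu',\check\alpha_i\ra<0$, so some
summand $\beta$ of $\nu'$ has $\la\beta,\check\alpha_i\ra<0$. Thus
$\beta+\alpha_i$ is a coroot of $U(P)$, and we can move $\alpha_i$ from $\nu''$
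to $\nu'$. This contradicts minimality.
\end{proof}

\begin{lem}\label{dense}
$\Bun_P$ is dense in every fiber of $Y_P\to\Bun_M$.
\end{lem}

\begin{proof}
Let $y$ be degenerate at $z$, with $\kappa=t^\nu$ there. Modify $\F_G$ at $z$
by $g\in\Gr_G$, leaving $\F_M$ and $\kappa|_{X-z}$ unchanged. This maps $\Gr_G$
to the stack with a leg at $z$, in which $Y_P$ is closed, and it sends $1$ to
$y$. The orbit of $t^\nu$ under $U(P)(k((t)))$ is sent to points of $Y_P$ which
are not degenerate at $z$.

In the Grassmannian of $SL(2)$, the lattice
$\la te_1,\,ce_1+t^{-1}e_2\ra$ tends to $\la e_1,e_2\ra$ as $c\to\infty$.
Therefore the closure of the orbit of any $t^\mu$ contains the orbit of
$t^{\mu-\beta}$, for every coroot $\beta$ of $U(P)$. By Lemma \ref{roots}, the
closure of the orbit of $t^\nu$ contains $1$. So $y$ is a limit of points with
the same $\F_M$ and one degenerate point fewer, and we conclude by induction.
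\end{proof}

By Riemann--Roch, the dimension of $\Bun_P$ at a point depends only on the
degree of the induced $M$-bundle. By the lemma, the same is true for $Y_P$.

\sssec{}\label{strata}
Given $y$, let the following vary: the legs and the degenerate points, keeping
their pattern of coincidences; the saturation, keeping its degree; and the
modification $\F_M$, keeping its types. Whether $\kappa$ is regular at a point
depends only on the type there. So we obtain a smooth stack $\Sigma$, a
\emph{stratum}, with a representable map to $Y^I_P$ having finite fibers. The
functions $d$ and $n$ are constant on $\Sigma$. Since
$\dim\Gr_M^\nu=\la\nu,2\rhoch_M\ra$, we have $\dim\Sigma\leq d+n+|I|$, with
equality when $I=\emptyset$.

The generic point of an irreducible closed substack $C\subset Y_P^I$ lies in
the image of a stratum. By Chevalley's theorem, so does a dense open part of
$C$. Hence
\begin{equation}\label{dimC}
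\dim C\leq d(y)+n(y)+|I|\quad\text{for general }y\in C.
\end{equation}
In particular, \emph{a complex $K\leq-d-n-c$ lies in perverse degrees
$\leq-c$.}

\sssec{}
The points with $n=0$ are parametrized by
$$\iota:Z_P^I:=\Bun_P\underset{\Bun_M}\times\Hk^I_M\longrightarrow Y_P^I.$$
The last remark applies equally to complexes on $Z^I_P$. For an equivariant
complex $S$ on $\Gr^I_M$, let $\la S\ra_P$ be the twisted external product of
$\IC_{\Bun_P}$ and $S$, a complex on $Z_P^I$. We abbreviate $\la S_V\ra_P$ to
$\la V\ra_P$. By (S1) it is perverse, and $\la V\ra_P\leq-d$. For $I=\emptyset$
we have $Z_P^I=\Bun_P$ and $\la\one\ra_P=\IC_{\Bun_P}$.

\begin{lem}\label{embed}
Let $Z^\theta\subset Z^I_P$ be the part where the modification has total degree
$\theta\in\pi_1(M)$. Over any substack with bounded poles, $\iota|_{Z^\theta}$
is a locally closed embedding.
\end{lem}

\begin{proof}
A reduction to $P$ is determined by its restriction to the complement of the
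legs, so $\iota$ is a monomorphism. The modifications of degree $\theta$ with
bounded poles lie in a closed substack $\ol\Hk\subset\Hk^I_M$ of degree
$\theta$ which is proper over $\Bun_M\times X^I$. Modifying $\F_M$ extends
$\iota$ to a proper map $Y_P\times_{\Bun_M}\ol\Hk\to Y_P^I$. By Lemma
\ref{roots}, the complement of $\Bun_P\times_{\Bun_M}\ol\Hk$ is sent to points
whose types do not add up to $\theta$. Its image is therefore closed and
disjoint from $\iota(Z^\theta)$. After removing that image we are left with a
proper monomorphism, that is, a closed embedding.
\end{proof}

\section{Main results}

\ssec{The functors}

\sssec{}
Let $p:Y_P^I\to\Bun_G\times X^I$ and $q:Y^I_P\to\Bun_M$ be the projections. A
complex $A$ on $Y_P^I$ is the kernel of the functor
$$E_A:\Sh(\Bun_M)\to\Sh(\Bun_G\times X^I),\qquad
E_A(K)=p_!(A\otimes q^*K)\sh{-\dim\Bun_M}.$$
The same formula applies to sheaves depending on further legs. By definition,
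$\Eis^G_M=E_{\IC_P}$. For $V\in\Rep(\check G^I)$, the Hecke functor $H_G^V$ has
the kernel $\sH_G^V:=\la V\ra_G$ on $Y_G^I=Z_G^I=\Hk^I_G$. (The Hecke functors
of \cite{BG} carry an additional $\sh1$, which appears on both sides of every
formula below.)

\begin{thm}\label{main}
There are isomorphisms of functors, natural in $V\in\Rep(\check G^I)$:
\begin{itemize}
\item[(a)] $\Eis^G_M\circ\Eis^M_L\simeq\Eis^G_L$;
\item[(b)] $H_G^V\circ\Eis^G_M\simeq\Eis^G_M\circ H_M^V$.
\end{itemize}
They have the following properties.
\begin{itemize}
\item[(c)] Under {\rm(a)}, the isomorphism {\rm(b)} for $(G,L)$ is the
composite of those for $(G,M)$ and $(M,L)$.
\item[(d)] For $V_1,V_2\in\Rep(\check G)$, the isomorphism {\rm(b)} for
$V_1\boxtimes V_2$ is the composite of those for $V_2$ and $V_1$. Its
restriction to the diagonal of $X^2$ is the isomorphism for $V_1\otimes V_2$.
\end{itemize}
\end{thm}

For one leg, decomposing $V|_{\check M}$ into irreducibles $U^\nu$ turns the
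right side of (b) into
$\bigoplus_\nu\Eis^G_M\circ H_M^{U^\nu}\otimes\on{Hom}_{\check M}(U^\nu,V)$.
This is \cite[Theorem 2.3.7]{BG}. Parts (a) and (c), with $L$ the maximal
torus, are \cite[Theorem 2.3.10]{BG}.

\ssec{Convolution of kernels}

\sssec{}
The multiplication $G/U(P)\times M/U(Q)\to G/U(R)$ extends to the affine
closures. It therefore defines a map
$$m:Y_P^I\underset{\Bun_M}\times Y_Q^J\to Y_R^{I\sqcup J}.$$
For complexes $A$ and $B$ on the two factors, put
$$A*B=m_!(A\boxtimes B)\sh{-\dim\Bun_M}.$$
A bound on the poles of the second factor leaves finitely many degrees of
$\F_M$ for each degree of $\F_L$. So, by \ref{stacks}, $m$ is representable and
proper on the support of $A\boxtimes B$.

By base change and the projection formula, the product $*$ is associative, and
there are isomorphisms $E_{A*B}\simeq E_A\circ E_B$ compatible with
associativity. Theorem \ref{main} thus follows from the next statement, to
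which the rest of the paper is devoted.

\begin{thm}\label{kernels}
There are isomorphisms
$$\gamma:\IC_P*\IC_Q\to\IC_R,\qquad
\alpha_P^V:\sH_G^V*\IC_P\to\IC_P*\sH_M^V,$$
the second natural in $V$, such that the diagram
\begin{equation}\label{pent}
\begin{CD}
\sH_G^V*\IC_P*\IC_Q @>{(1*\alpha^V_Q)(\alpha^V_P*1)}>> \IC_P*\IC_Q*\sH_L^V\\
@V{1*\gamma}VV @VV{\gamma*1}V\\
\sH_G^V*\IC_R @>{\alpha^V_R}>> \IC_R*\sH_L^V
\end{CD}
\end{equation}
commutes. Moreover,
\begin{equation}\label{fusion}
\alpha_P^{V_1\boxtimes V_2}=(\alpha_P^{V_1}*1)(1*\alpha_P^{V_2}),\qquad
\alpha_P^{V_1\boxtimes V_2}|_{\on{diag}}=\alpha_P^{V_1\otimes V_2}.
\end{equation}
\end{thm}

\section{The local structure of the compactification}

\ssec{Reduction to formal arcs}

\sssec{}
In this subsection we work over $k$ and write $Y=Y_P$. Two pointed stacks over
a scheme $S$ are \emph{smoothly equivalent over $S$} if some pointed $S$-scheme
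maps smoothly to both. For $S\to\Bun_M$ put $Y_S=Y\times_{\Bun_M}S$, and let
$Y_s$ be the fiber over $s\in S$.

\begin{thm}\label{local}
{\rm(a)} Let $S\to\Bun_M$ be a smooth affine chart and $y\in Y_s$. Then
$(Y_S,y)$ is smoothly equivalent over $S$ to $(Y_s\times S,(y,s))$.

{\rm(b)} If $y,y'\in Y$ have the same list of nonzero types, then $(Y,y)$ and
$(Y,y')$ are smoothly equivalent.
\end{thm}

\begin{proof}
{\bf Step 1.} Let $S$ be a smooth affine scheme with an \emph{arbitrary} map to
$\Bun_M$. Let $y\in Y_s$, and let $\Lambda$ be the completed local ring of $S$
at $s$. Let $D\subset X$ consist of the degenerate points of $y$ and one
further point, so that $X-D$ is affine.

For each $z\in D$, trivialize the $M$-bundle on the disc $\Spec\Lambda[[t]]$ at
$z$. We can do this so that on the closed fiber $\kappa=t^{\nu_z}$ in some
trivialization of $\F_G$. For a local Artinian $\Lambda$-algebra $C$ with
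residue field $k$, let $\E(C)$ be the groupoid of deformations over $C$ of the
collection of arcs
$$t^{\nu_z}:\Spec k[[t]]\to G\backslash\ol{G/U(P)},\qquad z\in D.$$
The target is the quotient stack. Observe that $\E$ depends only on $\Lambda$
and the types.

We claim that restriction to the discs is a smooth morphism from the
deformations of $y$ in $Y_S$ to $\E$. Let $C'\to C$ be a small extension.
Suppose we are given a deformation of $y$ over $C$ and a lift of its arcs to
$C'$. The $M$-bundle on $X_{C'}$ is prescribed by $\Lambda\to C'$.

Over $X-D$ the deformation is simply a $P$-bundle inducing the prescribed
$M$-bundle. The obstruction to lifting such a bundle lies in $H^2$ of the
vector bundle associated with $\on{Lie}U(P)$, and the difference between two
lifts lies in $H^1$. Both groups vanish on affine schemes. So a lift exists on
$(X-D)_{C'}$, and on each punctured disc it is isomorphic, as a lift, to the
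one given by the arc. Formal gluing \cite{BL} of $\F_G$ and $\kappa$ produces
the required deformation over $C'$.

\smallskip

{\bf Step 2.} By Step 1, the completed local ring of a smooth chart of $Y_S$ at
a point above $y$ carries a versal formal object of $\E$. We use two general
facts.
\begin{itemize}
\item If a predeformation category over $\Lambda$ has a versal formal object,
then every versal ring is a power series ring over a minimal one, which is
unique up to isomorphism \cite[Tag 06T5]{St}.
\item Two pointed $S$-schemes of finite type whose completed local rings are
isomorphic over $S$ have a common \'etale neighborhood over $S$
\cite[Corollary 2.6]{Ar}.
\end{itemize}
Take two maps from the same $S$ to $\Bun_M$, and points over $s$ with the same
types in the two resulting stacks. By the first fact, their charts have
$\Lambda$-isomorphic completions after multiplication by suitable affine
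spaces. By the second, the two pointed stacks are smoothly equivalent over $S$.

\smallskip

{\bf Step 3.} For (a), apply this to the given chart and to the constant map
with the same value at $s$. For (b), take $S$ to be a point. We find that the
fibers of $Y\to\Bun_M$ through $y$ and $y'$ are smoothly equivalent at these
points. By (a), each of them is smoothly equivalent to $Y$ at the same point.
\end{proof}

\ssec{Consequences for the intersection cohomology sheaf}

\begin{cor}\label{bound}
$\IC_P\leq-d-e$.
\end{cor}

\begin{proof}
On $\Bun_P$ this is clear. Let $n(y)>0$, and suppose that the stalk of $\IC_P$
at $y$ has nonzero cohomology in degree $i$. Along the stratum $\Sigma$ of $y$,
the types and the local dimension of $Y_P$ are constant. By Theorem
\ref{local}(b), the $i$-th cohomology sheaf is therefore nonzero at every point
of the image of $\Sigma$. This image has dimension $d(y)+n(y)$ and misses the
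dense open substack $\Bun_P$. The support condition for an intermediate
extension gives $d(y)+n(y)<-i$.
\end{proof}

\begin{cor}\label{product}
$(\IC_P\boxtimes\IC_Q)\sh{-\dim\Bun_M}$ is the intersection cohomology sheaf of
$Y_P\times_{\Bun_M}Y_Q$.
\end{cor}

\begin{proof}
By Lemma \ref{dense} and the smoothness of $\Bun_P\to\Bun_M$, the open substack
$\Bun_R$ is dense in the fiber product. On it the assertion is clear. It
remains to see that our complex is an intermediate extension, which can be
checked over $k$ and locally in the smooth topology. By Theorem \ref{local}(a),
the fiber product is locally a direct product $Y_s\times Y_Q$, and our complex
is locally $\IC_{Y_s}\boxtimes\IC_Q$, up to the shift just determined.
\end{proof}

\noindent{\it Remark.}
Theorem \ref{local}(a) also shows at once that $\IC_P$ is universally locally
acyclic over $\Bun_M$, and hence that $\Eis^G_M$ commutes with Verdier duality.

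\section{Symbols}

\ssec{The basic estimate}

\sssec{}\label{fibers}
Fix $y\in Y_R^{I\sqcup J}$, with saturation $\F_R$ and $L$-bundle $\F_L$. Let
$\F_P$ and $\F_Q$ be the bundles induced from $\F_R$. A point $(y_1,y_2)$ of
$m^{-1}(y)$ is determined by its middle $M$-bundle $\F'_M$, together with the
generic identification of $\F_M'$ with $\F_P/U(P)$. The saturation of $y_1$ is
$\F_P$. That of $y_2$ is the reduction $\F'_Q$ of $\F'_M$ which agrees
generically with $\F_Q$.

Let $\nu,\mu,\eta$ be the types of $y_1,y_2,y$ at a point $z$. Then $\F'_M$
gives a point $\xi\in\Gr_M^\nu$, and $\F'_Q$ gives its unique lift to $\Gr_Q$.
Let $b(\xi)\in\Gr_L$ be the image of this lift, and let $\theta$ be its degree.
The bundle $\F_L$ gives a point of $\Gr_L^\eta$ which has position $\mu$ with
respect to $b(\xi)$. In particular,
$$\theta=\nu\ \text{ in }\pi_1(M),\qquad \eta=\theta+\mu\ \text{ in }\pi_1(L).$$

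Suppose that $z$ is not a leg. If $\nu=\mu=0$, then clearly $\eta=0$.
Conversely, let $\eta=0$. By Lemma \ref{roots}, $\mu$ vanishes in $\pi_1(M)$.
Hence so does $\nu$, and the same lemma gives $\nu=0$. Then $\theta=0$, so
$\mu$ vanishes in $\pi_1(L)$, and so $\mu=0$. Thus:
\begin{equation}\label{union}
\text{away from the legs, $y$ is degenerate exactly where $y_1$ or $y_2$ is.}
\end{equation}
It follows that $n(y)\leq n(y_1)+n(y_2)$, and therefore
$e(y)\leq e(y_1)+e(y_2)$.

\begin{prop}\label{estimate}
Let $F\subset m^{-1}(y)$ be a locally closed subscheme of finite type, and let
$K$ be a complex on $F$ with $K\leq-d(y_1)-d(y_2)-c$ for some integer $c$. Then
$R\Gamma_c(F,K)[-\dim\Bun_M]$ lies in degrees $\leq-d(y)-c$.
\end{prop}

\begin{proof}
By stratifying $F$ we may assume that the types of $y_1$ and $y_2$ are constant
on it. It then suffices to show that
\begin{equation}\label{goal}
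2\dim F\leq d(y_1)+d(y_2)-\dim\Bun_M-d(y).
\end{equation}
By \eqref{union}, $F$ maps injectively to a product $\prod_zF_z$, taken over
the legs and the degenerate points of $y$. Here $F_z$ is the variety of those
$\xi\in\Gr_M^{\nu}$, lifted to the component of $\Gr_Q$ of degree
$\theta=\eta-\mu$, for which the given point of $\Gr_L^\eta$ has position $\mu$
with respect to $b(\xi)$.

Let $\Delta_\nu$ and $\Delta_\mu$ be the extensions by zero of the constant
perverse sheaves on $\Gr_M^\nu$ and $\Gr_L^\mu$. They lie in perverse degrees
$\leq0$. By (S1) and (S2), so does the equivariant complex
$\CT_Q(\Delta_\nu)\star\Delta_\mu$. Its stalk at a point of $\Gr^\eta_L$ thus
lies in degrees $\leq-\la\eta,2\rhoch_L\ra$. Up to a Tate twist, this stalk is
$$R\Gamma_c(F_z,\ol{\mathbb Q}_\ell)
[\la\nu,2\rhoch_M\ra+\la\theta,2\rhoch_M-2\rhoch_L\ra+\la\mu,2\rhoch_L\ra].$$
The top cohomology with compact support of a nonempty variety is nonzero, so
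\begin{equation}\label{Fz}
2\dim F_z\leq\la\nu,2\rhoch_M\ra+\la\mu,2\rhoch_L\ra-\la\eta,2\rhoch_L\ra
+\la\theta,2\rhoch_M-2\rhoch_L\ra.
\end{equation}
On the other hand, Riemann--Roch gives
\begin{equation}\label{RR}
\dim_{\F_P}\Bun_P+\dim_{\F'_Q}\Bun_Q-\dim\Bun_M
=\dim_{\F_R}\Bun_R+\sum_z\la\theta_z,2\rhoch_M-2\rhoch_L\ra.
\end{equation}
Summing \eqref{Fz} over $z$ and using \eqref{RR}, we obtain \eqref{goal}.
\end{proof}

\ssec{The product of symbols}

\sssec{}
All our constructions make sense over an open subset of $X^I$. \emph{In this
subsection we work over the open set where no leg in $I$ equals a leg in $J$.}
This is no restriction if $I$ or $J$ is empty.

Consider the stack
$$W=\Bun_R\underset{\Bun_Q}\times\Hk_Q^I\underset{\Bun_L}\times\Hk_L^J.$$
Its points consist of an $R$-bundle $\F_R$, a modification $\F'_Q$ of $\F_Q$ at
the legs in $I$, and a modification $\F_L$ of $\F'_Q/U(Q)$ at the legs in $J$.
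It maps to $Z_P^I\times_{\Bun_M}Z_Q^J$. Composing the two modifications of
$L$-bundles gives a map $w:W\to Z_R^{I\sqcup J}$.

\begin{lem}\label{open}
In the base change of $m$ along $\iota:Z_R^{I\sqcup J}\to Y_R^{I\sqcup J}$, the
locus $n(y_1)=n(y_2)=0$ is open, and it is isomorphic to $W$.
\end{lem}

\begin{proof}
By \eqref{union}, the sections $\kappa_1,\kappa_2$ of $y_1,y_2$ take values in
the open orbits away from the legs. Our locus is thus defined by asking the
same of $\kappa_1$ at the legs in $J$ and of $\kappa_2$ at the legs in $I$.
These are open conditions.

Take a family of points in this locus. Away from the legs in $I$, the section
$\kappa_1$ is a reduction to $P$. It agrees with $\F_P$ away from all the legs,
hence wherever it is defined. So it identifies $\F'_M$ with $\F_P/U(P)$ away
from $I$, and $\F_Q$ gives a reduction of $\F'_M$ to $Q$ there. The section
$\kappa_2$ gives such a reduction away from $J$. The two agree on the overlap.
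As the two sets of legs are disjoint, they glue to a bundle $\F'_Q$ on the whole
curve. This construction is inverse to the evident map from $W$.
\end{proof}

\sssec{}
For complexes $A_0$ on $Z^I_P$ and $B_0$ on $Z_Q^J$, put
$$A_0\diamond B_0=w_!\big((A_0\boxtimes B_0)|_W\big)\sh{-\dim\Bun_M}.$$
The open embedding of Lemma \ref{open} gives a natural map
\begin{equation}\label{lax}
\iota^*A\diamond\iota^*B\to\iota^*(A*B).
\end{equation}
The product $\diamond$ is associative, and \eqref{lax} respects associativity.
Indeed, for three factors both bracketings describe the inclusion of the open
locus $n(y_1)=n(y_2)=n(y_3)=0$.

The map $w$ first replaces $\F'_Q$ by its $L$-bundle, and then composes two
modifications of $L$-bundles. The first operation is a twisted form of
$b:\Gr_Q\to\Gr_L$, and the second is the convolution map for $L$. By \eqref{RR},
the shift that arises is exactly the one in the definition of $\CT_Q$. Base
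change and \ref{satake} therefore give
\begin{equation}\label{mult}
\la V\ra_P\diamond\la V'\ra_Q\simeq\la\CT_Q(S_V)\star S_{V'}\ra_R
\simeq\la V\boxtimes V'\ra_R.
\end{equation}

\sssec{}
The \emph{symbol} of a complex $A$ on $Y_P^I$ is
$\Phi(A)={}^ph^0(\iota^*A)$. We call $A$ \emph{admissible} if
\begin{itemize}
\item[(A1)] $A\leq-d-e$;
\item[(A2)] $\Phi(A)$ is isomorphic to some $\la V\ra_P$, and
${}^p\tau^{<0}\iota^*A\leq-d-1$.
\end{itemize}
By (A1) and \ref{strata}, both $A$ and $\iota^*A$ lie in perverse degrees
$\leq0$. In particular there is a natural map $\iota^*A\to\Phi(A)$.

The kernel $\sH_G^V$ is admissible, with symbol $\la V\ra_G$. By Corollary
\ref{bound}, $\IC_P$ is admissible, with symbol $\la\one\ra_P$.

\begin{prop}\label{symbol}
If $A$ and $B$ are admissible, then so is $A*B$. The maps
$$\Phi(A)\diamond\Phi(B)\longleftarrow\iota^*A\diamond\iota^*B
\longrightarrow\iota^*(A*B)$$
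induce isomorphisms on ${}^ph^0$. The resulting isomorphism
$\Phi(A*B)\simeq\Phi(A)\diamond\Phi(B)$ is natural in $A$ and $B$ and respects
associativity.
\end{prop}

\begin{proof}
Condition (A1) for $A*B$ follows from Proposition \ref{estimate} with $c=e(y)$,
because $e(y)\leq e(y_1)+e(y_2)$.

The cone $N$ of the right arrow is the direct image from the complement of $W$.
On that complement $e(y_1)+e(y_2)\geq2$, so $N\leq-d-2$ by Proposition
\ref{estimate}. Hence $N$ lies in perverse degrees $\leq-2$, and the right
arrow is an isomorphism on ${}^ph^0$.

The fiber $N'$ of the left arrow is an extension of
$\Phi(A)\diamond{}^p\tau^{<0}\iota^*B$ by
${}^p\tau^{<0}\iota^*A\diamond\iota^*B$. By (A2) and Proposition
\ref{estimate}, we have $N'\leq-d-1$, so $N'$ lies in negative perverse
degrees. The target of the left arrow is perverse by \eqref{mult}. So this
arrow is an isomorphism on ${}^ph^0$, and
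$N'={}^p\tau^{<0}(\iota^*A\diamond\iota^*B)$.

It follows that ${}^p\tau^{<0}\iota^*(A*B)$ is an extension of $N$ by $N'$.
Together with \eqref{mult}, this proves (A2). Naturality and associativity are
inherited from \eqref{lax} and from the maps $\iota^*A\to\Phi(A)$.
\end{proof}

\ssec{Recovering a kernel from its symbol}

\begin{prop}\label{rigid}
The functor $\Phi$ is fully faithful on admissible perverse sheaves which are
semisimple over $k$.
\end{prop}

\begin{proof}
A morphism of perverse Weil sheaves is a morphism over $k$ commuting with
Frobenius, so we may work over $k$. Let $A$ be a simple summand of an
admissible sheaf, with support $C$. At a general point $y$ of $C$, its stalk is
nonzero in degree $|I|-\dim C$. By (A1) and \eqref{dimC},
$$d(y)+e(y)+|I|\leq\dim C\leq d(y)+n(y)+|I|.$$
Thus $e(y)\leq n(y)$, which means that $n(y)=0$.

By Lemma \ref{embed}, one of the disjoint locally closed substacks
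$\iota(Z^\theta)$ meets $C$ in a dense open subset. The restriction of $A$ to
it is a simple perverse sheaf which determines $A$. The others miss the generic
point of $C$, so the restrictions of $A$ to them lie in negative perverse
degrees. Hence $\Phi$ takes distinct simple summands to distinct simple
perverse sheaves, and the proposition follows.
\end{proof}

\section{Proof of Theorem \ref{kernels}}

\ssec{Construction of the isomorphisms}

\sssec{}
We claim that Proposition \ref{rigid} applies to each of the three products
$$\IC_P*\IC_Q,\qquad \sH_G^V*\IC_P,\qquad \IC_P*\sH_M^V.$$
Each is the direct image, under a proper representable map, of a direct sum of
intersection cohomology sheaves. For the first product this is Corollary
\ref{product}. For the other two, the source of $m$ is a fibration over
$Y_P\times X^I$ with fiber a Grassmannian. On the support it is locally trivial
in the smooth topology, and the complex is locally the external product of
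$\IC_P$ with a Satake sheaf.

So all three products are self-dual. They are admissible by Proposition
\ref{symbol}, and therefore lie in perverse degrees $\leq0$. Hence they are
perverse, and by the decomposition theorem they are semisimple over $k$. This
proves the claim. Proposition \ref{rigid} clearly applies to $\IC_R$ as well.

\sssec{}
By Proposition \ref{symbol} and \eqref{mult}, we have
\begin{gather*}
\Phi(\IC_P*\IC_Q)\simeq\la\one\ra_R=\Phi(\IC_R),\\
\Phi(\sH_G^V*\IC_P)\simeq\la\CT_P(S_V)\ra_P\simeq\la V\ra_P
\simeq\Phi(\IC_P*\sH_M^V).
\end{gather*}
We define $\gamma$ and $\alpha_P^V$ to be the unique isomorphisms with these
symbols. By uniqueness, $\alpha^V_P$ is natural in $V$.

\ssec{The compatibilities}

\sssec{}
Every vertex of \eqref{pent} is isomorphic to $\IC_R*\sH_L^V$. By Proposition
\ref{rigid}, it suffices to check commutativity after applying $\Phi$. Only one
factor in each product has legs, so Proposition \ref{symbol} applies over all
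of $X^I$.

The operation $\la\one\ra_P\diamond(-)$ is just a shifted pull-back, and
$(-)\diamond\la\one\ra_Q$ acts on Satake sheaves as $\CT_Q$. The associativity
isomorphism of $\la V\ra_G\diamond\la\one\ra_P\diamond\la\one\ra_Q$ is the base
change isomorphism for $\Gr_R=\Gr_P\times_{\Gr_M}\Gr_Q$. So $\Phi$ turns
\eqref{pent} into the image under $\la-\ra_R$ of the square
$$\begin{CD}
\CT_Q\CT_P(S_V) @>>> \CT_Q(S_{V|\check M})\\
@VVV @VVV\\
\CT_R(S_V) @>>> S_{V|\check L}.
\end{CD}$$
This square commutes by (S2).

\sssec{}
It remains to prove \eqref{fusion}. By Proposition \ref{rigid}, we may again
compare symbols.

In the first equality, the symbols of the two sides are morphisms between
sheaves isomorphic to $\la V_1\boxtimes V_2\ra_P$. By (S1), such morphisms are
determined by their restrictions to the complement of the diagonal in $X^2$.
There Proposition \ref{symbol} applies. It identifies the symbol of the right
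side with
$$\CT_P(S_{V_1}\boxtimes S_{V_2})\simeq\CT_P(S_{V_1})\boxtimes\CT_P(S_{V_2})
\simeq S_{V_1|\check M}\boxtimes S_{V_2|\check M},$$
where the first isomorphism is the K\"unneth formula. By (S2), this is the
symbol of the left side.

For the second equality, let $A$ be admissible over $X^2$, and restrict the
triangle
$${}^p\tau^{<0}\iota^*A\to\iota^*A\to\Phi(A)$$
to the diagonal. The first term is still $\leq-d-1$, and the last is still
perverse by (S1). Hence $\Phi$ commutes with this restriction. The maps in
Proposition \ref{symbol} commute with it by base change, and the isomorphism
$\CT_P(S_V)\simeq S_{V|\check M}$ does so by (S2). Therefore
$\alpha_P^{V_1\boxtimes V_2}|_{\on{diag}}$ and $\alpha_P^{V_1\otimes V_2}$ have
the same symbol. This completes the proof of Theorem \ref{kernels}, and with it
that of Theorem \ref{main}. \qed

\end{document}
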